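# The cooperation principle for a fixed number of polynomials, and a wandering domain for two quadratics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi's cooperation principle says that, in a generic random polynomial system, the chaos of the averaged dynamics disappears. The known proofs perturb the system by adding an unbounded number of new maps. We prove the principle for a fixed number m ≥ 2 of maps, perturbing only their constant terms. It holds on an open dense subset of the interior of the postcritically bounded locus, and of the set of tuples with at least one hyperbolic generator. We also show that the postcritically bounded semigroup generated by z² and −(z−3)²/16 has a wandering Fatou component. This disproves the Hinkkanen–Martin conjecture that Sullivan's theorem extends to finitely generated rational semigroups.

## 1. Introduction

Let $f_1,\dots,f_m$, $m\ge2$, be polynomials of degrees $d_j\ge2$. Fix probabilities $p_j>0$ with sum 1. A *word* is a composition $w=f_{j_n}\circ\dots\circ f_{j_1}$, $n\ge0$, together with its sequence of indices. It has length $|w|=n$ and *begins* with $f_{j_1}$. The nonempty words form a semigroup $G$. The tuple is *postcritically bounded* if the finite critical values of the generators have bounded $G$-orbits [S1].

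Choose $j_1,j_2,\dots$ independently with law $(p_j)$, and let $w_n$ be the resulting random word of length $n$. A probability measure $\nu$ on $\hat{\mathbb C}$ is *stationary* if $\nu=\sum p_j(f_j)_*\nu$. Its Lyapunov exponent is
$$\chi(\nu)=\sum_j p_j\int\log f_j^{\#}\,d\nu\in[-\infty,\infty),$$
where $f^{\#}$ is the norm of the derivative in the spherical metric. We call the tuple **cooperative** if $\chi(\nu)<0$ for every stationary $\nu$. This is the "mostly contracting" condition of Barrientos and Malicet [BM].

### Previous results

A main motivation of [S1] is the behaviour of the averaged system, in particular of the probability $T_\infty(z)$ that $w_n(z)\to\infty$.

Fornæss and Sibony [FS] proved that chaos disappears under small continuous noise. Sumi proved this for distributions whose support contains a suitable holomorphic family [S2]. He then showed that *mean stable* systems, which are cooperative, are open and dense among compactly supported distributions of polynomials [S3]; see also [S5]. He regards this as the random analogue of the density of hyperbolicity. His approximating distributions can be finitely supported, but there is no bound on the number of maps.

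For a fixed number of maps, results are known in particular regions. The paper [S4] treats postcritically bounded pairs with disconnected Julia set, and hyperbolic pairs near that locus. That locus contains no pair of quadratics, by [S1]. I know of no earlier general density theorem with $m$ fixed.

### New results

**Theorem A.** *Let $\Lambda$ be either the space of all $m$-tuples of given degrees, or the family $\{(h_1+c_1,\dots,h_m+c_m):c\in\mathbb C^m\}$ of translates of a given tuple. Let $\Omega\subset\Lambda$ be the union of*

1. *the interior in $\Lambda$ of the set of postcritically bounded tuples, and*
2. *the set of tuples in which at least one $f_j$ is hyperbolic.*

*Then the cooperative tuples form an open subset of $\Lambda$, and they are dense in $\Omega$.*

For a single quadratic polynomial, the analogue of part 1 is the open conjecture that the interior of the Mandelbrot set is hyperbolic. In part 2, nothing is assumed about the other generators. Exceptional tuples do exist: $(z^2,z^3)$ lies in $\Omega$ and is not cooperative.

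**Corollary.** *For each tuple in an open dense subset of $\Omega$ there is $\alpha>0$ with the following properties.*

- (a) *For every $z$, almost surely some neighbourhood of $z$ shrinks exponentially under $w_n$.*
- (b) *The operator $M\phi=\sum p_j\,\phi\circ f_j$ is power-bounded and quasi-compact on $C^\alpha(\hat{\mathbb C})$. There are finitely many ergodic stationary measures, and $T_\infty$ is $\alpha$-Hölder.*
- (c) *Almost surely, the Julia set of the sequence $(w_n)$ has upper box dimension at most $2-\alpha$.*

Theorem A has two limits. It does not assert mean stability, which is a stronger property. It also does not give density in all of $\Lambda$. For the space of all tuples, that would follow from part 2 if hyperbolic polynomials were dense in just one of the degrees $d_j$.

The second result concerns Sullivan's theorem. The Fatou set of $G$ is its domain of normality, and $J(G)$ is the complement. A Fatou component $U$ is *wandering* if the sets $w(U)$, $w\in G$, meet infinitely many Fatou components. Hinkkanen and Martin [HM] found wandering domains for infinitely generated semigroups, and conjectured that finitely generated ones have none. Positive results are known for nearly abelian semigroups [HM] and under sub-hyperbolicity or semi-hyperbolicity [S0].

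**Theorem B.** *The semigroup generated by $z^2$ and $-(z-3)^2/16$ is postcritically bounded and has a wandering domain.*

Its proof, in §8, is independent of the rest.

### Method

We vary the constant term of $f_2$. A dimension count shows that invariant sets cannot persist inside $J(f_1)$ (§4). The remaining minimal sets come from compact families of holomorphic functions of the parameter (§5). If no two graphs in such a family cross, the semigroup has a discreteness property, and counting words forces contraction (§6). If two graphs cross, the maximum principle forces contraction (§7).

Throughout, $C$ denotes a positive constant that may change from line to line, and $A\asymp B$ means $C^{-1}B\le A\le CB$.

## 2. Cooperative systems

The arguments in this section are standard and go back to Le Page; see [BM]. Let $\operatorname{Lip}_\delta(w,z)$ be the maximum of $w^{\#}$ on the closed spherical $\delta$-ball about $z$. It is positive, it is continuous in $z$ and in the tuple, and it decreases to $w^{\#}(z)$ as $\delta\downarrow0$.

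**Lemma 1.** *A tuple is cooperative if and only if there are $N\ge1$, $\delta>0$ and $\alpha,\theta\in(0,1)$ with*
$$\mathbb E\operatorname{Lip}_\delta(w_N,z)^\alpha\le\theta\quad\text{for all }z.\tag{1}$$
*In particular, being cooperative is an open condition.*

*Proof.* By Jensen's inequality, (1) gives $\alpha N\chi(\nu)\le\log\theta$ for every stationary $\nu$.

Conversely, suppose that for every $N$ there is $z_N$ with $\mathbb E\log w_N^{\#}(z_N)\ge0$. Average the laws of $w_n(z_N)$ over $n<N$. Any weak limit $\nu$ of these averages is stationary, and $\chi(\nu)\ge0$ by upper semicontinuity of $\log f_j^{\#}$. So a cooperative tuple has an $N$ with $\mathbb E\log w_N^{\#}<0$ everywhere. By compactness, $\max_z\mathbb E\log\operatorname{Lip}_\delta(w_N,z)<0$ for small $\delta$. Then (1) holds for small $\alpha$. ∎

*Proof of the Corollary from Theorem A.* Split the random sequence into blocks of length $N$. Let $\Pi_k$ be the product of $\operatorname{Lip}_\delta$ over the first $k$ blocks, evaluated along the orbit of $z$. By (1), $\theta^{-k}\Pi_k^\alpha$ is a supermartingale. So $\Pi_k\to0$ exponentially, and $\mathbb P(\sup_k\Pi_k\ge\delta/r)\le(r/\delta)^\alpha$.

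If $r\sup\Pi_k<\delta$, then $w_{kN}$ is $\Pi_k$-Lipschitz on the $r$-ball about $z$. This gives (a). It also shows that an $r$-ball meets the random Julia set with probability at most $Cr^\alpha$. Covering the sphere by such balls and applying Borel–Cantelli gives (c).

For the Hölder seminorm, (1) gives $[M^N\phi]_\alpha\le\theta[\phi]_\alpha+2\delta^{-\alpha}\|\phi\|_\infty$. The Ionescu Tulcea–Marinescu theorem gives the assertions on $M$ and on stationary measures. Finally, $T_\infty=\lim M^n\phi$ for a Lipschitz function $\phi$ equal to 1 at $\infty$ and to 0 on a large disc. ∎

A *minimal set* is a minimal nonempty compact set mapped into itself by every generator.

**Lemma 2.** *If every minimal set carries a stationary measure with negative exponent, then the tuple is cooperative.*

*Proof.* It suffices to consider an ergodic stationary measure $\nu$. Its support contains a minimal set $L$, which carries an ergodic $\nu'$ with $\chi(\nu')<0$. For small $\delta$ we have $\int\mathbb E\log\operatorname{Lip}_\delta(w_1,z)\,d\nu'<0$.

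By Birkhoff's theorem, there is $z\in L$ along whose random orbit the products of $\operatorname{Lip}_\delta$ almost surely decay exponentially. Hence, for a small ball $B$ about $z$, $\sup_Bw_n^{\#}$ decays exponentially with positive probability. Since $\nu(B)>0$, Birkhoff's theorem gives $\chi(\nu)<0$. ∎

## 3. Reduction to two propositions

Let $\mathrm{Crit}$ be the set of finite critical points of the generators. Adding constants to the generators does not change it. Consider three conditions.

- **(G1)** Distinct words are distinct polynomials.
- **(G2)** No nonempty word maps a point of $\mathrm{Crit}$ into $\mathrm{Crit}$.
- **(G3)** $f_1$ has no indifferent cycle.

**Lemma 3.** *The tuple $(f_j+c_j)$ satisfies (G1)–(G3) for a dense set of $c\in\mathbb C^m$.*

*Proof.* For given words, failure of (G1) or (G2) is an algebraic condition on $c$. We show that these conditions are proper. Take $c_j=-a_j(jR)^{d_j}$, where $a_j$ is the leading coefficient of $f_j$ and $R$ is large. Put $E=\{|z|\le(m+1)R\}$.

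The preimage of $E$ under $f_j+c_j$ lies in the annulus $\big||z|-jR\big|<R/3$. These annuli are disjoint, lie in $E$, and miss $\mathrm{Crit}$. So every nonempty word maps $\mathrm{Crit}$ outside $E$, which gives (G2). Words beginning with different generators have disjoint preimages of $E$, and a common first generator can be cancelled. This gives (G1).

For large $|c_1|$, all critical points of $f_1+c_1$ escape, so all its finite cycles repel. Hence, for each period and each multiplier of modulus one, only finitely many $c_1$ have such a cycle. For each period, (G3) therefore fails only for $c_1$ in a semialgebraic set of real dimension at most one. Baire's theorem completes the proof. ∎

Fix a tuple satisfying (G1)–(G3), put $f=f_1$, and consider the family
$$(f,\ f_2+t,\ f_3,\dots,f_m),\qquad t\in\mathbb C.$$
Write $w_t$ for the word $w$ at parameter $t$. Conditions (G1) and (G2) hold for all but countably many $t$. By (G3) and Sullivan's theorem, every orbit in the Fatou set of $f$ converges to $\infty$ or to one of finitely many attracting cycles.

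Let $K(f)$ be the filled Julia set of $f$, and let $P(f)$ be the closure of the $f$-orbits of its finite critical values. Put
$$X_t=\{z: w_t(z)\in J(f)\text{ for every word }w\}.$$

**Proposition 4.** *Let $\Delta$ be a disc with $X_t\cap P(f)=\emptyset$ for all $t\in\overline\Delta$. Then $X_t=\emptyset$ for all $t$ in some subdisc.*

Words act on holomorphic functions of $t$ by $(w\varphi)(t)=w_t(\varphi(t))$. We use the topology of locally uniform convergence.

**Proposition 5.** *Let $\mathcal L$ be a uniformly bounded compact set of holomorphic functions on a disc $\Delta$, invariant and minimal under this action. Let $\nu$ be an ergodic stationary measure on $\mathcal L$, and let $\nu_t$ be its image under evaluation at $t$. Then $\chi(\nu_t)<0$ for all $t$ in some subdisc.*

*Proof of Theorem A.* Openness is Lemma 1. Take a nonempty open subset of $\Omega$. After shrinking and relabelling, either all its tuples are postcritically bounded, or all have $f_1$ hyperbolic. Choose a tuple in it satisfying (G1)–(G3). Choose a disc $\Delta$ about 0 such that the family stays in this open set for $t$ near $\overline\Delta$.

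We claim that $X_t\cap P(f)=\emptyset$ on $\overline\Delta$. This is clear if $f$ is hyperbolic. In the postcritically bounded case, let $y\in P(f)$. Then $f_2(y)+t\in K(f)$ for all $t$ near $\overline\Delta$. So $f_2(y)+t$ is interior to $K(f)$, and $y\notin X_t$.

By Proposition 4, we may shrink $\Delta$ so that $X_t=\emptyset$ on it. Every minimal set other than $\{\infty\}$ then meets the Fatou set of $f$, and so contains a finite attracting periodic point of $f$. We treat these finitely many points $b$ one at a time, shrinking $\Delta$ at each step.

Suppose the orbit of $b$ is unbounded at some parameter. Then it is unbounded on a subdisc, and there $b$ belongs to no minimal set.

Otherwise the functions $t\mapsto w_t(b)$ are bounded by a common escape radius. Their closure contains a minimal set $\mathcal L$. By Proposition 5, on a subdisc the orbit closure of $b$ carries a stationary measure with negative exponent. Any minimal set containing $b$ equals that orbit closure.

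Since $\chi(\delta_\infty)=-\infty$, Lemma 2 applies on the final subdisc. ∎

## 4. Proof of Proposition 4

The argument combines Furstenberg's submultiplicativity for invariant sets [F] with a count in the spirit of Marstrand's slicing theorem.

The set $\{(t,z):t\in\overline\Delta,\ z\in X_t\}$ is compact. It therefore suffices to rule out that $X_t\ne\emptyset$ for all $t\in\overline\Delta$. Suppose this holds. The union $Z_0$ of these sets is compact and $f$-invariant, and it lies at distance $\delta>0$ from $P(f)$.

For $x\in Z_0$, the branch of $f^{-n}$ sending $f^n(x)$ to $x$ is univalent on $D(f^n(x),\delta)$. Since $x\in J(f)$, Koebe's theorem shows that $|(f^n)'(x)|$ is unbounded. Given $r\in(0,1)$, take the first $n$ with $|(f^n)'(x)|\ge1/r$. By Koebe's theorem again, there is a uniform $r_0>0$ with
$$|f^n(y)-f^n(z)|\asymp|y-z|/r\qquad(y,z\in D(x,r_0r)).\tag{2}$$
As $J(f)$ is compact and nowhere dense, (2) shows that $Z_0$ is porous. So its upper box dimension $s_0$ is less than 2.

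Let $X\subset Z_0$ be nonempty and compact with $f(X)\subset X$. Let $N(X,r)$ be the least number of open $r$-discs covering $X$. By (2),
$$N(X,rr')\le C_0N(X,r)N(X,r')\qquad(0<r,r'<1),$$
with $C_0$ independent of $X$. By Fekete's lemma the box dimension of $X$ exists and equals
$$s(X)=\inf_{0<r<1}\frac{\log(C_0N(X,r))}{\log(1/r)}.\tag{3}$$

Put $s_*=\inf_{t\in\Delta}s(X_t)$ and fix $0<\varepsilon<(2-s_0)/2$. Choose $t_0\in\Delta$ and a cover of $X_{t_0}$ for which the quotient in (3) is less than $s_*+\varepsilon$. The same discs cover $X_t$ for all $t$ in a closed disc $\Delta'\subset\Delta$ about $t_0$. Hence $Z=\bigcup_{t\in\Delta'}X_t$ has $s(Z)<s_*+\varepsilon$.

By (3), $N(X_t,r)\ge C_0^{-1}r^{-s_*}$ for all $t\in\Delta'$ and all $r<1$. So $\{(t,z):t\in\Delta',\ z\in X_t\}$ has lower box dimension at least $2+s_*$. The bi-Lipschitz map $(t,z)\mapsto(z,f_2(z)+t)$ sends this set into $Z\times Z$. Thus $2+s_*\le2s_*+2\varepsilon$, which contradicts $s_*\le s_0$. ∎

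## 5. Preparation for Proposition 5

Call the elements of $\mathcal L$ *leaves*. By minimality, $\nu$ has full support. On bounded sets the exponent can be computed with Euclidean derivatives, so
$$\chi(t):=\chi(\nu_t)=\sum_jp_j\int\log|f_j'(\varphi(t))|\,d\nu(\varphi).$$
This function is upper semicontinuous. **It suffices to find one $t$ with $\chi(t)<0$.** We may shrink $\Delta$, because restriction to a subdisc is a homeomorphism of $\mathcal L$ onto its image.

For any leaf $\varphi$, one of $\varphi$ and $f_2\circ\varphi+t$ is nonconstant. A nonconstant leaf has open connected image in $K(f)$, hence in an attracting basin. So $\mathcal L$ contains a constant leaf $a$ that is an attracting periodic point of $f$, say of period $q$. By (G2) its cycle avoids $\mathrm{Crit}$. Choose a disc $D$ centred at $a$ such that $f^q$ is a univalent contraction of the concentric disc $2D$.

By minimality, some word $V$ beginning with $f_2+t$ has $V_t(a)\in\frac18D$ on a subdisc. The successive images of $a$ along $V$ are nonconstant polynomials in $t$, and $f_2'(a)\ne0$. After shrinking, we therefore have $V_t(a)\ne a$ and $V_t'(a)\ne0$ on $\overline\Delta$.

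For large $N$, put $F=f^{qN}$ and $H=V\circ F$. For all $t\in\overline\Delta$, both maps are univalent on $2D$ and have derivative at most $e^{-1}$ in modulus there. Their images have disjoint closures in $\frac14D$.

A sequence $(x_i)\in\{F,H\}^{\mathbb N}$ has *prefixes* $x_1\circ\dots\circ x_k$. Applied to $a$, they converge to a leaf. Let $\Sigma\subset\mathcal L$ be the resulting Cantor set of leaves, and let $\sigma$ be its uniform Bernoulli measure.

Compositions of $F$ and $H$ have uniformly bounded distortion on $D$. So if $u$ is the longest common prefix of distinct $x,y\in\Sigma$, then
$$|x(t)-y(t)|\asymp|u_t'(a)|.\tag{4}$$
This has two consequences, both uniform in $t$.

- **(Σ1)** For $x\in\Sigma$ and $0<r<1$, there is $y\in\Sigma$ with $|x(t)-y(t)|\asymp r$.
- **(Σ2)** There is $\kappa_0>0$ with $\sigma\{y:|y(t)-z|<r\}\le Cr^{\kappa_0}$ for all $z$ and $r$.

Let $\mu_F$ and $\mu_H(t)$ be the multipliers of the fixed points of $F$ and $H_t$ in $D$. The first is constant. **The second is not.** If it were, the resultant of $H_t(z)-z$ and $H_t'(z)-\mu_H$ would vanish identically in $t$. Then $H_t$ would have a finite attracting fixed point for every $t\in\mathbb C$.

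However, for large $|t|$ every critical point of $H_t$ escapes. Indeed, followed one generator at a time, its orbit passes through $\mathrm{Crit}$. It then stays bounded independently of $t$ until the next application of $f_2+t$. That sends it into $\{|z|>|t|/2\}$, where every generator at least doubles the modulus. This contradicts Fatou's theorem that an attracting cycle attracts a critical point.

Two distinct leaves *cross* if they agree at some point of $\Delta$. We treat the two possibilities separately.

## 6. The case without crossings

Choose $t_0,t_1\in\Delta$ at which (G1) and (G2) hold, with
$$\beta:=\frac{\log|\mu_H(t_1)|}{\log|\mu_H(t_0)|}\ne1.$$
Call a word *tame* if it is univalent on $D$ at both parameters.

### 6.1 Discreteness

The next lemma is an analogue of the weak separation property for self-similar sets [Z]. It uses Schottky's theorem as in the λ-lemma of [MSS].

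**Lemma 6.** *For $t\in\{t_0,t_1\}$, the number of tame words $u$ with $|u_t(a)-z|\le r$ and $r\le|u_t'(a)|\le2r$ is bounded independently of $z\in\mathbb C$ and $r>0$.*

*Proof.* By symmetry take $t=t_0$, and suppose there is no bound. Normalized univalent functions form a compact family. So there are tame words $u_n\ne v_n$ such that the functions
$$e_n^i=\frac{(v_n)_{t_i}-(u_n)_{t_i}}{(u_n)'_{t_i}(a)}\qquad(i=0,1)$$
satisfy $e_n^0\to0$ locally uniformly on $D$. By (G1), neither $e_n^0$ nor $e_n^1$ vanishes identically.

*Step 1: transfer to $t_1$.* Let $x\in\Sigma$. If $e_n^0(x(t_0))=0$, then $e_n^1(x(t_1))=0$, since leaves do not cross. Otherwise use (Σ1) to choose $y\in\Sigma$ with $|x(t_0)-y(t_0)|\asymp|e_n^0(x(t_0))|$.

The holomorphic function $(v_nx-u_nx)/(u_ny-u_nx)$ on $\Delta$ either is identically 1 or omits 0 and 1. By Koebe's theorem its modulus is $\asymp1$ at $t_0$. By Schottky's theorem the same holds at $t_1$. Applying Koebe's theorem at $t_1$, we get
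$$|e_n^i(x(t_i))|\asymp|x(t_i)-y(t_i)|\qquad(i=0,1).\tag{5}$$

In particular, $e_n^1(x(t_1))\to0$ uniformly in $x\in\Sigma$. Univalent functions that are bounded at two points are locally uniformly bounded. Applying this to $(v_n-u_n(a))/u_n'(a)$ at $t_1$ shows that $(e_n^1)$ is locally bounded on $D$. By Vitali's theorem, $e_n^1\to0$ locally uniformly. So we may assume $|e_n^i|\le1$ on $\frac12D$ for both $i$.

*Step 2: two scaling exponents.* Fix $\varepsilon>0$. Let $A_0\subset\Sigma$ consist of the concatenations of the blocks $F^lF$ and $F^lH$. Let $B_0$ consist of the concatenations of $H^lF$ and $H^lH$. Put $A=F^jA_0$ and $B=F^jB_0$. We choose $l$ first and then $j$.

For a prefix $u$ with $k$ symbols, bounded distortion gives, uniformly as $k\to\infty$,
$$\frac1k\log|u_t'(a)|=O(1/l)+o(1)+\begin{cases}\log|\mu_F|&\text{for sequences in }A,\\ \log|\mu_H(t)|&\text{for sequences in }B.\end{cases}$$
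For $Y=A,B$ put $T_n^i(Y)=-\log\max_{x\in Y}|e_n^i(x(t_i))|$. These numbers are finite and tend to infinity. If $l$ is large, then (4) and (5) give, for each fixed $j$ and all large $n$,
$$\left|\frac{T_n^1(A)}{T_n^0(A)}-1\right|\le\varepsilon,\qquad\left|\frac{T_n^1(B)}{T_n^0(B)}-\beta\right|\le\varepsilon.\tag{6}$$

*Step 3: comparison of $A$ and $B$.* Use the linearizing coordinate of $F$, rescaled by $\mu_F^{-j}$. In this coordinate the evaluations of $A$ and $B$ at $t_i$ are compact sets independent of $j$. They have positive dimension, so they are nonpolar. The domain $\frac12D$ contains discs about 0 whose radii tend to infinity with $j$.

In such a disc, the harmonic measure of either set, seen from the other, tends uniformly to 1. For large $j$, the two-constants theorem therefore gives
$$|T_n^i(A)/T_n^i(B)-1|\le\varepsilon\qquad(i=0,1).$$
For small $\varepsilon$, this contradicts (6) and $\beta\ne1$. ∎

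### 6.2 Discreteness forces contraction

Put $d=\max d_j$, and fix $c>0$ with $\vartheta:=e^{3c}\max p_j<1$. Choose $x\in\Sigma$ whose orbit avoids $\mathrm{Crit}$ at both $t_0$ and $t_1$. This excludes only countably many $x$. Let $u_k$ be its prefixes.

For each $k$, and at either parameter $t$, put
$$z_n=(w_nu_k)_t(a),\qquad r_n=|(w_nu_k)_t'(a)|,\qquad\rho_n=\operatorname{dist}(z_n,\mathrm{Crit}).$$
The points $z_n$ are uniformly bounded. Fix a small $\varepsilon>0$. Let $\tau_k$ be the first $n\ge0$ at which
$$r_n\le\varepsilon e^{-cn}\rho_n\tag{7}$$
fails for one of the two parameters.

*Distortion.* For $n\le\tau_k$, the word $w_nu_k$ is tame, and its derivative on $D$ is at most $Cr_n$. We prove this by induction, starting from the bounded distortion of $u_k$.

If $n<\tau_k$, the image of $D$ lies in a disc of radius $C\varepsilon e^{-cn}\rho_n$ about $z_n$. There $|f_j''/f_j'|\le2d/\rho_n$, so $\log f_j'$ varies by at most $C\varepsilon e^{-cn}$. For small $\varepsilon$, each $f_j$ is univalent on this disc, and these variations have sum less than $\log2$. This closes the induction.

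*Range of scales.* Choose $N$ with $d^{1/N}\le e^c$. By (G2), there is $\delta>0$ such that the times with $\rho_n<\delta$ are more than $N$ apart. For $n<\tau_k$,
$$r_{n+1}\ge C^{-1}r_n\min(\rho_n,1)^{d-1}\qquad\text{and}\qquad\rho_n\ge r_n.$$
So $\ell_n=\log^+(1/r_n)$ satisfies $\ell_{n+1}\le d\ell_n+C$ always, and $\ell_{n+1}\le\ell_n+C$ when $\rho_n\ge\delta$. Also $\ell_0\le Ck$. Together with (7), this gives
$$-C\le\log(1/r_n)\le C(k+n)e^{cn}\qquad(n\le\tau_k).\tag{8}$$

*Counting.* Fix $K$ and $n$. We count the pairs $(k,w_n)$ with $K<k\le2K$ and $\tau_k=n$. Different pairs give different tame words $w_nu_k$.

Consider a parameter at which (7) fails. By (8), $r_n$ lies in one of at most $C(K+n)e^{cn}$ dyadic intervals $[r,2r]$. For each such interval, $z_n$ lies within $2\varepsilon^{-1}e^{cn}r$ of $\mathrm{Crit}$, hence in one of $Ce^{2cn}$ discs of radius $r$. By Lemma 6 there are at most $C(K+n)e^{3cn}$ pairs. Therefore
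$$\sum_{k=K+1}^{2K}\mathbb P(\tau_k=n)\le CK(1+n)\vartheta^n.$$

Choose $n_0$, independent of $K$, so that the sum of the right side over $n\ge n_0$ is less than $K$. By the choice of $x$, we have $\tau_k\ge n_0$ for all large $k$. Taking $K$ large, we find $k$ with $\mathbb P(\tau_k=\infty)>0$.

On this event, at the parameter $t_0$, we have $|w_n'|\le C_ke^{-cn}$ on the open set $u_k(D)$. That set has positive $\nu_{t_0}$-measure. Birkhoff's theorem gives $\chi(t_0)\le-c$, as required.

## 7. The case with a crossing

### 7.1 The maximum principle

Choose discs $\Delta'\Subset\Delta''\Subset\Delta$ such that two leaves cross in $\Delta'$ but not on $\partial\Delta'$. Let $\|\cdot\|$ be the supremum norm on $\overline{\Delta''}$. It induces the topology of $\mathcal L$. Let $R$ bound all leaves.

The two leaves have neighbourhoods $O,O'\subset\mathcal L$ with the following property. For $\varphi\in O$ and $\psi\in O'$, the difference $\varphi-\psi$ is uniformly bounded away from zero on $\partial\Delta'$, and it has a fixed number $b\ge1$ of zeros in $\Delta'$.

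For every word $w$, the quotient $(w\varphi-w\psi)/(\varphi-\psi)$ is holomorphic, and its numerator is at most $2R$. By the maximum principle it is bounded on $\Delta'$ by a constant $C_1\ge1$ independent of $w$, $\varphi$ and $\psi$.

Consequently, suppose that $\varphi\in O$ meets some $\psi\in O'$ at $t\in\Delta'$. Then for all words $w$ and all $\tilde\varphi\in O$,
$$|w_t'(\varphi(t))|\le C_1,\qquad|(w\varphi-w\tilde\varphi)(t)|\le C_1|(\varphi-\tilde\varphi)(t)|.\tag{9}$$
The second inequality is the quotient bound for the pair $(\tilde\varphi,\psi)$. The parameters at which (9) holds depend on $\varphi$, so we must compare them as $\varphi$ varies.

Let $\mathcal D=\{\varphi\in\mathcal L:\varphi(\overline{\Delta''})\subset D\}$. This set is open and contains $\Sigma$, and $F$ contracts it towards $a$. By minimality there are words $U$ and $W$ with $U\mathcal D\subset O$ and $W\mathcal D\subset O'$. By minimality and compactness there is $r_*>0$ such that:

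**(S)** Every subset of $\mathcal L$ of diameter at most $r_*$ is mapped into $\mathcal D$ by a word of uniformly bounded length.

For $\varphi\in O$, define a probability measure $\lambda_\varphi$ on $\Delta'$ as follows. Take the normalized counting measure of the zeros of $\varphi-Wy$ in $\Delta'$, and average it over $y\in\Sigma$ with respect to $\sigma$. Then (9) holds $\lambda_\varphi$-almost everywhere.

**Lemma 7.** *There is $\kappa>0$ with the following property. Let $u\le0$ be subharmonic on $\Delta$, $u\not\equiv-\infty$, and put $[u]=|\max_{\overline{\Delta''}}u|$. Then for $\varphi,\tilde\varphi\in O$ and $1\le q<\infty$,*
$$\Big|\int u\,d\lambda_\varphi\Big|\asymp[u],\qquad\|u\|_{L^q(\Delta')}\le C_q[u],$$
$$\Big|\int u\,d\lambda_\varphi-\int u\,d\lambda_{\tilde\varphi}\Big|\le C\|\varphi-\tilde\varphi\|^\kappa\,\Big|\int u\,d\lambda_\varphi\Big|.$$

*Proof.* Suppose $\varphi-Wy$ has a zero in $\Delta'$ within distance $r$ of a point $s\in\Delta'$. Then $|\varphi(s)-W_s(y(s))|\le Cr$. So $y(s)$ is within $Cr^{1/\deg W}$ of a root of the polynomial $W_s-\varphi(s)$. By (Σ2), there is $\kappa_1>0$ such that every $r$-disc has $\lambda_\varphi$-measure at most $Cr^{\kappa_1}$.

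The power sums of the $b$ zeros of $\varphi-\psi$ are contour integrals over $\partial\Delta'$, so they are Lipschitz in $\varphi$. Hence the zeros of $\varphi-\psi$ and of $\tilde\varphi-\psi$ can be matched to within $C\|\varphi-\tilde\varphi\|^{1/b}$. The integrals of a 1-Lipschitz function against $\lambda_\varphi$ and $\lambda_{\tilde\varphi}$ differ by at most this amount.

We may normalize $[u]=1$. Such functions are bounded in $L^1_{\rm loc}(\Delta)$. So the Riesz decomposition on $\Delta''$,
$$u(t)=h(t)+\int\log|t-s|\,d\varrho(s),$$
has $\varrho$ of bounded mass, and $h$ and $\nabla h$ bounded on $\Delta'$. This gives the $L^q$ bound. With the bound on the measure of discs, it also gives $1\le|\int u\,d\lambda_\varphi|\le C$.

Now replace $\log|t-s|$ by $\log\max(|t-s|,\eta)$. This changes each integral by at most $C\eta^{\kappa_1}$, and it makes the integrand $C/\eta$-Lipschitz. Taking $\eta=\|\varphi-\tilde\varphi\|^{1/(2b)}$ gives the last estimate. ∎

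We distinguish two cases, according to how concentrated $\nu$ is.

### 7.2 Concentrated measures

Suppose that, for arbitrarily small $r$, there is a Borel set $B\subset\mathcal L$ with $\operatorname{diam}B\le r$ and $\nu(B)\ge r^{\kappa/2}$.

Choose a word $S$ for $B$ by (S), and put $Q=UF^kS$. Fix $k$, independently of $r$, so that
$$\log|Q_t'(\varphi(t))|\le-1-\log C_1\qquad(\varphi\in B,\ t\in\Delta').\tag{10}$$
The set $QB\subset O$ has diameter at most $Cr$. Put $\lambda=\lambda_{\xi_0}$ for some $\xi_0\in QB$.

For $\xi\in QB$ and any word $w$, the function $\log|w_t'(\xi(t))|-C|w|$ is subharmonic and nonpositive on $\Delta$. Lemma 7 and (9) give
$$\int\log|w_t'(\xi(t))|\,d\lambda(t)\le\log C_1+Cr^\kappa|w|.\tag{11}$$

Follow a typical random orbit $w_n\varphi$. Mark the times at which it lies in $B$ and the next generators spell $Q$. Since $|Q|$ is bounded, we can retain marks that are at least $|Q|$ apart and have lower frequency at least $C^{-1}r^{\kappa/2}$.

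Cut the orbit at these marks. Each piece consists of $Q$ followed by some word $w$. By (10) and (11), it contributes at most $-1+Cr^\kappa|w|$ to the $\lambda$-average of the logarithm of the derivative. Birkhoff's theorem gives
$$\int\chi\,d\lambda\le-C^{-1}r^{\kappa/2}+Cr^\kappa.$$
This is negative for small $r$, so $\chi(t)<0$ for some $t$.

### 7.3 Non-concentrated measures

Now suppose that, for all small $r$, every Borel set of diameter at most $r$ has $\nu$-measure at most $r^{\kappa/2}$.

*Step 1: pairs of leaves converge.* Put
$$T(\varphi,\tilde\varphi)=-\int\log\frac{|\varphi-\tilde\varphi|}{2R}\,d\lambda_{Ua}\in[0,\infty].$$
By Lemma 7, $\|\varphi-\tilde\varphi\|\le2Re^{-T(\varphi,\tilde\varphi)/C}$.

Let $\varphi,\tilde\varphi\in\mathcal D$, and put $\xi=UF^k\varphi$ and $\tilde\xi=UF^k\tilde\varphi$. Then $\|\xi-Ua\|\le Ce^{-k}$, and $|\xi-\tilde\xi|\le Ce^{-k}|\varphi-\tilde\varphi|$ on $\Delta'$. Use Lemma 7 to pass from $\lambda_{Ua}$ to $\lambda_\xi$, apply (9), and pass back. For all large $k$ and *every* word $w$, we obtain
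$$T(w\xi,w\tilde\xi)\ge(1-Ce^{-\kappa k})\big(T(\varphi,\tilde\varphi)+k\big)-C.\tag{12}$$

Call a pair of leaves *$j$-close* if its images under all words have $T\ge j$. Words preserve this property.

There is $j_0$ such that, for $j\ge j_0$, every $j$-close pair is made $(j+1)$-close by some word of length at most $C\log j$. Indeed, the pair has diameter at most $r_*$, so (S) moves it into $\mathcal D$. Then apply $UF^k$ with $k=\lceil\kappa^{-1}\log j\rceil$. The right side of (12) is at least $(1-C/j)(j+k)-C$, which exceeds $j+1$ for large $j$.

Conditionally on the past, the required word occurs next with probability at least $j^{-C}$. So the probability that $j^{C+1}$ successive attempts all fail is at most $e^{-j}$. By Borel–Cantelli, a $j_0$-close pair almost surely becomes $j$-close within a time polynomial in $j$, for all large $j$.

By (12), there is a fixed $k_0$ such that $UF^{k_0}$ makes every pair in $\mathcal D$ $j_0$-close. Let $\mathcal E$ be the event that the random sequence starts with this word. We have shown that there is $\gamma>0$ such that, for all $\varphi,\tilde\varphi\in\mathcal D$, almost surely on $\mathcal E$,
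$$\|w_n\varphi-w_n\tilde\varphi\|\le e^{-n^\gamma}\quad\text{for all large }n.\tag{13}$$

*Step 2: orbits approach critical points slowly.* Regard $\zeta\in\mathrm{Crit}$ as a constant function. By non-concentration, $\log\|\varphi-\zeta\|$ has finite $\nu$-moments of all orders.

By the $L^q$ bound in Lemma 7 and Fubini's theorem, we can fix $t\in\Delta'$ such that $\log\operatorname{dist}(\cdot,\mathrm{Crit})$ has finite $\nu_t$-moments of all orders. Put $x_n=(w_n\varphi)(t)$. By stationarity and Borel–Cantelli, $(\mathbb P\times\nu)$-almost surely no $x_n$ lies in $\mathrm{Crit}$, and
$$\operatorname{dist}(x_n,\mathrm{Crit})\ge e^{-n^{\gamma/2}}\quad\text{for all large }n.\tag{14}$$

*Step 3: the exponent is negative.* Given $\varphi\in\mathcal D$, choose $\tilde\varphi\in\Sigma$ such that no word identifies $\tilde\varphi(t)$ with $\varphi(t)$. This excludes only countably many leaves of $\Sigma$. Put $y_n=(w_n\tilde\varphi)(t)$. By (13) and (14),
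$$\frac{y_{n+1}-x_{n+1}}{y_n-x_n}=f'_{j_{n+1}}(x_n)(1+\epsilon_n),\qquad\sum|\epsilon_n|<\infty,$$
and none of these factors vanishes. Hence
$$\log|(w_n)_t'(x_0)|=\log|y_n-x_n|+O(1)\longrightarrow-\infty$$
almost everywhere on $\mathcal E\times\mathcal D$, which has positive measure.

Kesten's lemma [K] states that the partial sums $S_n$ of a stationary real sequence satisfy $\limsup S_n/n<0$ almost surely on the event $S_n\to-\infty$. By ergodicity, $\chi(t)<0$.

This completes the proofs of Proposition 5 and Theorem A. ∎

## 8. Proof of Theorem B

Put $g(z)=z^2$ and $f(z)=-(z-3)^2/16$. The example rests on a resonance. The point $-1$ is fixed by $f$ with multiplier $1/2$, and $g$ sends it to the fixed point $1$ of $g$, whose multiplier is $2$.

Let $\mathbb D$ be the unit disc. Then $f^{-1}(\mathbb D)=D(3,4)\supset\mathbb D$, so both maps send $\mathbb D$ into itself. Both have 0 as their only finite critical value. Hence $G=\langle f,g\rangle$ is postcritically bounded. Both maps also send $E=\{|z|>25\}$ into itself, since $22^2/16>25$.

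For $k\ge0$, let $A_k$ be the image of $D(6,1)$ under the principal $2^k$-th root. Then $A_k\subset D(3,4)$. This is clear for $k=0$. For $k\ge1$, the points of $A_k$ have $|z|^2<7$ and $\operatorname{Re}z>0$, so $|z-3|^2<16$. Thus
$$f(A_k)\subset\mathbb D,\qquad g(A_{k+1})=A_k,\qquad g(A_0)\subset E.$$

Near $\zeta=0$ we have $f(-e^\zeta)=-e^{h(\zeta)}$, where
$$h(\zeta)=2\log\frac{e^\zeta+3}{4}=\frac\zeta2+O(\zeta^2).$$
By Koenigs' theorem there is a germ $\Phi(\zeta)=\zeta+O(\zeta^2)$ with $h(\Phi(\zeta))=\Phi(\zeta/2)$.

Choose a small disc $B$ about $\log6$ with $\exp\overline B\subset D(6,1)$. For large $n$, define the connected open sets
$$U_n=\{-\exp\Phi(2^{-n}\zeta):\zeta\in B\}.$$
Then $f(U_n)=U_{n+1}$. Since $2^n\Phi(2^{-n}\zeta)\to\zeta$ uniformly on $B$, there is $N\ge1$ such that $U_n\subset-A_n$ for all $n\ge N$. For these $n$ we have $g(U_n)\subset A_{n-1}$.

It follows that the open set
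$$\mathbb D\cup E\cup\bigcup_{k\ge0}A_k\cup\bigcup_{n\ge N}U_n$$
is mapped into itself by both generators. It omits the annulus $7<|z|<25$. By Montel's theorem it lies in the Fatou set of $G$.

It remains to separate the sets $U_n$. The function
$$\Theta_k(z)=|z^{2^k}-3|-4$$
vanishes exactly on $(f\circ g^k)^{-1}(\partial\mathbb D)$. This set lies in $J(G)$, because $J(G)$ is backward invariant and contains $J(g)=\partial\mathbb D$. So $\Theta_k$ has constant sign on each Fatou component.

Let $N\le n<n'$. Then $g^{n+1}(U_n)\subset E$, whereas $g^{n+1}(U_{n'})\subset A_{n'-n-1}\subset D(3,4)$. So $\Theta_{n+1}$ is positive on $U_n$ and negative on $U_{n'}$.

The sets $U_n=f^{n-N}(U_N)$ therefore lie in pairwise distinct Fatou components. The component containing $U_N$ is wandering. ∎
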